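# A Short Proof of the Free Field Realization of the Dilute $A_L$ Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the bosonized vertex operators of the dilute $A_L$ models obey their commutation relations and act on a Felder complex. The multivariable theta function identities all follow from one application of Liouville's theorem. The BRST charges are obtained in closed form, with a Pfaffian kernel.

## 1 Introduction

The dilute $A_L$ models [2, 3] are restricted face models of type $A_2^{(2)}$ [4]. Hara, Jimbo, Konno, Odake and Shiraishi [1] extended to them the bosonization of Lukyanov and Pugai [5]; see [6] for a review. Their main result has two parts.

i) Explicit integrals of free fields satisfy the commutation relations and inversion identities of the half transfer matrices.

ii) Explicit products $Q_l$ of screening operators make the Fock spaces into a complex. They commute with these vertex operators and with the deformed Virasoro current.

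The verification of i) is omitted in [1]. Kojima and Konno [7] rederive the operators, and for the commutation relations refer to their computation with half currents. The proof of ii) in [1] adapts [8]. It counts zeros once for commutativity, again in a nested induction which factorizes the kernel of $Q_l$, and again for nilpotency. The cases of even $l$ and of $\Phi_+$ are left as analogous. We know of no other proofs.

Here both parts come from one vanishing lemma (Lemma B.1). For ii), it shows that a kernel is determined by its values on the progressions $(v,v+1,v+2,\dots)$. There the product of kernels has a single term, so commutativity and a closed formula for $Q_l$ can be read off together. For i), it reduces the commutation relations to evaluations at five points.

Several ingredients are borrowed. The $*$-product comes from the Feigin–Odesskii algebra as used in [8, 1], and specialization along progressions is standard for such algebras [9]. Liouville's theorem in the diagonal direction appears in [1], where it gives translation invariance. Evaluation at special points is familiar from the theory of weight functions [10, 11]. Our Pfaffians are modelled on those of Kuperberg [12] and Rosengren [13]. The contour shift in Proposition 3.5 follows [14, 1].

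Two details of ii) need correction. The unit circles used in [1] for the double screening operators must be deformed, since otherwise nilpotency fails (Section 4). Also, one multiplier in Proposition 3.3 acquires a sign.

Section 2 recalls the weights. Section 3 states i) as Propositions 3.1–3.2 and ii) as Propositions 3.3–3.5, and Section 4 comments on their scope. Appendix A treats contractions and contours, Appendix B the BRST charges, and Appendix C the commutation relations.

## 2 The dilute $A_L$ models

Let $0<x<1$ and let $L\ge3$ be odd. Put
$$r=\frac{2(L+1)}{L+2},\quad r^*=r-1,\quad \beta=\frac{r^*}{r},\quad p=x^{2r},\quad p^*=x^{2r^*},\quad \tau=\frac{\pi i}{\log x}.$$
For an integer $j$,
$$j/2\in r^*\mathbb Z\iff 2L\mid j. \tag{2.1}$$
We write $z=x^{2u}$, $w=x^{2v}$, $v_{ij}=v_i-v_j$, and drop the subscript $\infty$ from infinite products. Set
$$[u]=x^{u^2/r-u}(z,p/z,p;p),\qquad \{u\}=x^{u^2/r-u}(-z,-p/z,p;p).$$
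The first function is odd and changes sign under $u\to u+r$. The second, written $[u]_+$ in [1], is even and $r$-periodic. Both are multiplied by $-e^{2\pi i(u+\tau/2)/r}$ under $u\to u+\tau$. A star on a bracket means $r\to r^*$.

Let $S(a)=(-1)^a[2a]/\{a\}$, $G_a^\pm=S(a\pm1)/S(a)$, $D(u)=[1+u][\frac32+u]$, and
$$E_a(u)=\frac{[2a+1-u][\frac32+u]-G_a^+[2a-\frac12-u][u]}{[2a+1]},\qquad H_a=\sum_\pm G_a^\pm\frac{\{a\mp\frac52\}}{\{a\pm\frac12\}}.$$
Square roots are formed from fixed roots of the $S(a)$ and $\{a+\frac12\}$. The Boltzmann weights are $W(a,b;c,d|u)=\rho(u)\overline W(a,b;c,d|u)$, where
$$\begin{aligned}
\overline W(a\pm1,a;a,a\mp1)&=1,\\
\overline W(a,a\pm1;a,a\pm1)=\overline W(a\pm1,a\pm1;a,a)&=-\frac{(\{\pm a+\frac32\}\{\pm a-\frac12\})^{1/2}}{\{\pm a+\frac12\}}\frac{[u]}{[1+u]},\\
\overline W(a\pm1,a;a,a)=\overline W(a,a;a,a\pm1)&=\frac{\{\pm a+\frac12+u\}}{\{\pm a+\frac12\}}\frac{[1]}{[1+u]},\\
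\overline W(a,a\mp1;a\pm1,a)&=(G_a^+G_a^-)^{1/2}\frac{[u][\frac12+u]}{D(u)},\\
\overline W(a,a;a\pm1,a)=\overline W(a,a\pm1;a,a)&=-(G_a^\pm)^{1/2}\frac{\{\pm a-1-u\}}{\{\pm a+\frac12\}}\frac{[1][u]}{D(u)},\\
\overline W(a,a\pm1;a\pm1,a)&=\frac{[1]E_{\pm a}(u)}{D(u)},\\
\overline W(a,a;a,a)&=\frac{[1]}{[3]}\,\frac{[3+u][\frac32-u]+H_a[u][\frac32+u]}{D(u)}.
\end{aligned}$$
We also put $W^*=\rho^*(u)\overline W|_{r\to r^*}$. The scalar factors are $\rho(u)=z^{-\beta}\rho_+(z)/\rho_+(1/z)$ and $\rho^*(u)=z^{1/\beta}\rho_+^*(z)/\rho_+^*(1/z)$, with
$$\rho_+(t)=\frac{(x^2t,x^3t,px^3t,px^4t;x^6,p)}{(x^5t,x^6t,pt,pxt;x^6,p)},\qquad \rho^*_+(t)=\frac{(x^3t,x^4t,pt,pxt;x^6,p^*)}{(t,xt,px^3t,px^4t;x^6,p^*)}.$$

The weights are symmetric in $b,c$. We quote two known properties, valid for unrestricted heights and any $r$ [4, 3]. The first is unitarity, and the second combines crossing symmetry with the initial condition:
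$$\sum_g \overline W(a,b;g,d|u)\,\overline W(a,g;c,d|-u)=\delta_{bc}, \tag{2.2}$$
$$W(a,b;c,d|-\tfrac32)=\delta_{ad}\sqrt{S(b)S(c)}/S(a). \tag{2.3}$$

## 3 Bosonization of vertex operators

### 3.1 Bosons

Let $[n]_x=(x^n-x^{-n})/(x-x^{-1})$ and $\langle n\rangle=[2n]_x-[n]_x$. The oscillators satisfy
$$[\alpha_n,\alpha_m]=\frac{[n]_x\langle n\rangle[rn]_x}{n[r^*n]_x}\delta_{n+m,0},\qquad [P,iQ]=1,\qquad \alpha_n'=(-1)^n\frac{[r^*n]_x}{[rn]_x}\alpha_n.$$
For $l$ odd and $k\in\mathbb Z$, let $\mathcal F_{l,k}$ be the Fock space with vacuum $|l,k\rangle$ on which $P=k\sqrt\beta-l/(2\sqrt\beta)$. The operators $\hat l,\hat k$ act on it as $l,k$.

### 3.2 Vertex operators

Write $V(a_n,\gamma;z)=\,:\!\exp(\sum_{n\ne0}a_nz^{-n})\!:e^{\gamma iQ}z^{\gamma P+\gamma^2/2}$. Following [1], define
$$x_-(z)=V\Big(\frac{\alpha_n'}{[n]_x},-\sqrt\beta;z\Big),\qquad \Phi_-(z)=V\Big(-\frac{\alpha_n'}{\langle n\rangle},\sqrt\beta;z\Big),$$
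$$x_+(z)=V\Big(-\frac{\alpha_n}{[n]_x},\frac1{\sqrt\beta};z\Big),\qquad \Psi^*_-(z)=V\Big(\frac{\alpha_n}{\langle n\rangle},-\frac1{\sqrt\beta};z\Big).$$
Thus $x_-,\Phi_-$ change $k$ by $-1,+1$, and $x_+,\Psi_-^*$ change $l$ by $-2,+2$. With $\nu=x^{-\beta/2}$ and the measure $\prod dw_j/(2\pi iw_j)$, the other type I operators are
$$\Phi_0(z)=\nu\int\Phi_-(z)x_-(w)\frac{\{u-v+\hat k\}}{(\{\hat k+\frac12\}\{\hat k-\frac12\})^{1/2}\,[u-v+\frac12]},$$
$$\Phi_+(z)=\nu^2\int\Phi_-(z)x_-(w_1)x_-(w_2)\frac{(G_{\hat k}^-)^{1/2}}{\{\hat k-\frac12\}[2\hat k-2]}\frac{[u-v_1+2\hat k-\frac32]\{v_{12}+\hat k\}}{[u-v_1+\frac12][v_{12}+\frac12]}.$$
To obtain the type II operators $\Psi_0^*,\Psi_+^*$, replace $\Phi_-,x_-,\nu$ by $\Psi^*_-,x_+,-ix^{1/(2\beta)}$, and substitute in the kernels
$$(r,\hat k,u,v_j)\to(r^*,\hat l/2,-u,-v_j). \tag{3.1}$$
Identities between vertex operators are understood meromorphically in the spectral parameters, at all heights where their coefficients are finite.

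**Contours.** A matrix element of any integrand below is a holomorphic function on $(\mathbb C^\times)^n$ divided by factors $1-cw_j/w_i$. Spectral parameters count as multiples of a fixed variable $w_0=1$. We call such a factor an *arrow* $i\to j$ of *weight* $c$. It places the pole $w_i=cw_j$ inside the $w_i$-contour.

Precisely, we integrate over the unit torus when all $|c|<1$, and continue analytically in the weights (Lemma A.1). The weights, in either direction, are as follows ($N\ge0$).

| between | weights |
|---|---|
| $x_-$ and $x_-$ | $xp^N,\ x^{-2}p^{N+1}$ |
| $x_-$ and $\Phi_-$ | $xp^N$ |
| $x_+$ and $x_+$ | $x^{-1}p^{*N},\ x^2p^{*N+1}$ |
| $x_+$ and $\Psi_-^*$ | $x^{-1}p^{*N}$ |

For the vertex operators this is the prescription of [1]. To multiply operators we multiply their integrands, with the new arrows pointing from the left factor to the right one. When the variables of the right factor can be scaled towards $0$, the contraction series converge on the contours, and this product is ordinary composition.

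### 3.3 Commutation relations and inversion identities

**Proposition 3.1.** *With sums over $\varepsilon_1'+\varepsilon_2'=\varepsilon_1+\varepsilon_2$,*
$$\Phi_{\varepsilon_2}(z_2)\Phi_{\varepsilon_1}(z_1)=\sum W(\hat k,\hat k+\varepsilon_1';\hat k+\varepsilon_2,\hat k+\varepsilon_1+\varepsilon_2|u_{12})\,\Phi_{\varepsilon_1'}(z_1)\Phi_{\varepsilon_2'}(z_2), \tag{3.2}$$
$$\Psi^*_{\varepsilon_1}(z_1)\Psi^*_{\varepsilon_2}(z_2)=\sum W^*(\tfrac{\hat l}2,\tfrac{\hat l}2+\varepsilon_1;\tfrac{\hat l}2+\varepsilon_2',\tfrac{\hat l}2+\varepsilon_1+\varepsilon_2|u_{12})\,\Psi^*_{\varepsilon_2'}(z_2)\Psi^*_{\varepsilon_1'}(z_1). \tag{3.3}$$

The proof is in Appendix C. Now put
$$\Phi^*_\varepsilon(z)=gS(\hat k)^{-1/2}\Phi_{-\varepsilon}(x^{-3}z)S(\hat k)^{1/2},\qquad g=\frac{(x^2,x^2,p/x;p)(p;p)^4}{(x;p)}\rho_+(1).$$

**Proposition 3.2.** *We have $\Phi_{\varepsilon_2}(z)\Phi^*_{\varepsilon_1}(z)=\delta_{\varepsilon_1\varepsilon_2}$ and $\sum_\varepsilon\Phi^*_\varepsilon(z)\Phi_\varepsilon(z)=1$.*

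*Proof.* By (2.3), relation (3.2) at $u_{12}=-\frac32$ says that $\Phi_{\varepsilon_2}\Phi^*_{\varepsilon_1}=\delta_{\varepsilon_1\varepsilon_2}\sum_\varepsilon\Phi^*_\varepsilon\Phi_\varepsilon$. So it suffices to evaluate $\Phi_0(z)\Phi_0(z')$ as $t=z'/z\to x^{-3}$.

The prefactor $\rho_+(t)$ vanishes there, so only the pinch contributes. It occurs at $(w',w)=(xz',x^2z')$, where $w'$ belongs to the right factor. At this point the normal ordered product is a scalar. The contractions (A.1) give
$$\lim_{t\to x^{-3}}\frac{\rho_+(t)}{1-x^3t}\cdot\frac{(x,px^{-2},px^{-3};p)}{(x^{-1},p/x,x^2,x^2;p)(p;p)^5}=g^{-1}.\qquad\square$$

### 3.4 Deformed Virasoro current

Let $\lambda_n=(x^{rn}-x^{-rn})\alpha_n'/\langle n\rangle$. The current is $T=\Lambda_++\Lambda_0+\Lambda_-$, where
$$\Lambda_\pm(z)=\,:\!e^{\pm\sum\lambda_n(x^{\pm3/2}z)^{-n}}\!:x^{\pm2\sqrt{rr^*}P},\qquad \Lambda_0(z)=-\frac{[r-\frac12]_x}{[\frac12]_x}:\!e^{\sum\lambda_n(x^{-n/2}-x^{n/2})z^{-n}}\!:.$$
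The integral $\Phi_0(z)\Phi_0(z')/\rho_+(z'/z)$ is also pinched at $z=x^3pz'$, at the three points
$$(w',w)/z'=(x,x^2),\quad(x,x^2p),\quad(xp,x^2p).$$
The normal ordered products there are the exponentials in $\Lambda_+,\Lambda_0,\Lambda_-$. By (A.1) their coefficients are nonzero and in the ratio $1:-[r-\frac12]_x/[\frac12]_x:1$. Hence the residue at $z=x^3pz'$ is a nonzero scalar multiple of $T(x^{r+3/2}z')$.

### 3.5 Felder complex

In this subsection and in Appendix B, $\omega^*(v)=[v+1]^*[v-\frac12]^*/[v]^*$. Put
$$Q(F)=\int x_+(w_1)\cdots x_+(w_n)\frac{F(v_1+\hat l/2,\dots,v_n+\hat l/2)}{\prod_i[v_i+\frac12]^*\prod_{i<j}\omega^*(v_{ij})}.$$
The poles of $1/[v_i+\frac12]^*$ are separated as by the unit circle. They give arrows $0\to i$ of weights $xp^{*N}$ and $i\to0$ of weights $x^{-1}p^{*N+1}$.

Let $Q_1=Q(f_1)$ and $Q_2^{(a)}=Q(f_2^{(a)})$, where $f_1(v)=[v]^*$ and
$$\begin{aligned}f_2^{(a)}={}&[2a+1]^*[a-\tfrac12]^*[v_1-a]^*[v_2+a-1]^*[v_{12}+a-\tfrac12]^*\\&-[2a-1]^*[a+\tfrac12]^*[v_1+a]^*[v_2-a-1]^*[v_{12}-a-\tfrac12]^*.\end{aligned}$$
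The BRST charges of [1] are
$$Q_{2m+1}=Q_1Q_2^{(1)}\cdots Q_2^{(m)},\qquad Q_{2m}=Q_2^{((L+1)/2-m)}\cdots Q_2^{((L-1)/2)}. \tag{3.4}$$
To evaluate them, define the odd function
$$\phi_n(v)=\begin{cases}\dfrac{[v]^*[v+L/2]^*}{[v+\frac12]^*[v-\frac12]^*}&(n\text{ even}),\\[3mm] \dfrac{d}{dv}\log\big(x^{-2v^2/r^*}[v+\frac12]^*[v-\frac12]^*\big)&(n\text{ odd}),\end{cases}$$
and the unnormalized Pfaffian (bordered when $n$ is odd)
$$\mathrm{Pf}_n=\sum_{\sigma\in S_n}\operatorname{sgn}\sigma\prod_{s=1}^{\lfloor n/2\rfloor}\phi_n(v_{\sigma(2s-1)}-v_{\sigma(2s)}).$$

In the next three propositions $1\le l\le L-1$, and the operators act on $\mathcal F_{l',k}$ with $l'$ odd and $l'\equiv l \bmod L$.

**Proposition 3.3.** *The factors in (3.4) commute. For a constant $c_l\neq0$,*
$$Q_l=\int x_+(w_1)\cdots x_+(w_l)\,\mathcal H_l,\qquad \mathcal H_l=\pm c_l\,\mathrm{Pf}_l\prod_{i<j}\frac{[v_{ij}+\frac12]^*}{[v_{ij}+1]^*}.$$
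*The function $\mathcal H_l\prod_{i<j}\omega^*(v_{ij})$ is entire, symmetric and translation invariant. The shifts of $v_1$ by $r^*$ and $\tau$ multiply $\mathcal H_l$ by $1$ and $(-1)^{l-1}e^{-\pi i(l-1)/r^*}$ respectively.*

The factor $(-1)^{l-1}$ is absent in [1].

**Proposition 3.4.** *$Q_{L-l}Q_l=0$.*

These two propositions are proved in Appendix B. For odd $l$ they give the complex
$$\cdots\longrightarrow\mathcal F_{2L-l,k}\xrightarrow{Q_{L-l}}\mathcal F_{l,k}\xrightarrow{Q_l}\mathcal F_{-l,k}\xrightarrow{Q_{L-l}}\mathcal F_{l-2L,k}\longrightarrow\cdots.$$

**Proposition 3.5.** *$Q_l$ commutes with $\Phi_\varepsilon(z)$ $(\varepsilon=0,\pm)$ and with $T(z)$.*

*Proof.* For $\Phi_-$ this is clear, since the contraction is the polynomial $\prod(z+w_i)$ in either order. By Section 3.4, the case of $T$ follows from that of $\Phi_0$.

*The case of $\Phi_0$.* The operator
$$\Xi=x_+(w_1)\cdots x_+(w_l)\prod_{i<j}\frac{[v_{ij}+\frac12]^*}{[v_{ij}+1]^*}$$
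is antisymmetric. Up to powers of the variables, each pair contributes to it the factor
$$(1-t)\frac{(p^*xt,p^*x/t;p^*)}{(p^*x^2t,p^*x^2/t;p^*)},\qquad t=w_j/w_i.$$
So $Q_l$ is a multiple of $\int\Xi\prod_s\phi_l(v_{2s-1}-v_{2s})$.

Call $w_{2s-1}$ and $w_{2s}$ *partners*. The weights $x^{-1}p^{*N}$ now occur only between partners, and all other weights have modulus at most $x^2$. For such integrands no cycle has weight $1$, and we may use the following contour $\Gamma$. The products $w_{2s-1}w_{2s}$ and any unpaired variable have modulus $1$. Each ratio $w_{2s}/w_{2s-1}$ runs over the unit circle, together with small loops that include $x^{-1}$ and exclude $x$.

Take $|z|=1$, and let $\xi$ be the integration variable of $\Phi_0(z)$. The products $\Phi_0Q_l$ and $Q_l\Phi_0$ have the same integrand. The poles $\xi=-x^{\pm1}w_i$ are inside for the first and outside for the second. Integrate over $\xi$ first. This creates no poles in $x^2<|w_i|<x^{-2}$, because $z+w_i$ cancels the pinch at $w_i=-z$. Therefore
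$$[\Phi_0(z),Q_l]=\sum_i\int_\Gamma(R_i^++R_i^-),$$
where $R_i^\pm$ is the residue at $\xi=-x^{\pm1}w_i$.

In $R_i^\pm$, the contraction of $x_-$ with $x_+(w_j)$ is proportional to
$$\frac{w_i-x^{\mp1}w_j}{(w_i-w_j)(w_i-x^{\mp2}w_j)},$$
and $\Xi$ cancels the diagonal pole. So the poles of $R_i^+$ in $w_i$ are among the following.

| from | inside | outside |
|---|---|---|
| $z$ | $-p^{N+1}z$ | $-x^{-2}p^{-N}z$ |
| any $w_j$ | $x^2p^{*N+1}w_j$ | $x^{-2}p^{*-N}w_j$ |
| the partner $w_j$ | $x^{-1}p^{*N+1}w_j$ | $xp^{*-N}w_j$ |

The table for $R_i^-$ is this one divided by $p^*$. Thus the substitution $w_i\to p^*w_i$ matches the two contour prescriptions.

It remains to compare the integrands. The residues of $x_-(\xi)x_+(w)\,d\xi/\xi$ are
$$B^\pm(w)=-\frac{:\!x_-(-x^{\pm1}w)x_+(w)\!:}{(1+x^{\pm1})w},$$
and the definitions give $B^+(p^*w)=B^-(w)$. The two values of $\xi$ here differ by a factor $p$, so the kernel of $\Phi_0$ changes sign.

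For even $l$ the kernel of $Q_l$ is $r^*$-periodic, and $R_i^+$ becomes $-R_i^-$. For odd $l$ the shift also adds a constant to $\phi_l$ if $w_i$ has a partner. The extra term is antisymmetric in that partner and the unpaired variable, so it integrates to zero. In both cases the commutator vanishes.

*The case of $\Phi_+$.* Let $C(z)$ be the commutator of $Q_l$ with $\Phi_+(z)$, the latter stripped of its $\hat k$-dependent normalizing factor. We show that $C=0$ on $\mathcal F_{l',k+1}$ when $[2k]\ne0$, which is the condition for that factor to be finite.

Commute $Q_l$ with (3.2) for $\varepsilon_1=\varepsilon_2=0$. On $\mathcal F_{l',k}$ this leaves
$$\{k-1-u_{12}\}\,C(z_1)\Phi_-(z_2)=\mathrm{const}\cdot\{k+1+u_{12}\}\,\Phi_-(z_1)C(z_2).$$
A matrix element of either operator product is a power of $z_2$ times a function holomorphic near $z_2=0$. The zeros of the theta function on the right accumulate at $z_2=0$. They are not zeros of the one on the left, because $[2k]\ne0$. Hence $C(z_1)\Phi_-(z_2)=0$.

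The annihilation part of $\Phi_-$ is invertible, and its creation part is $1$ plus terms that raise the degree. So the images of its modes span $\mathcal F_{l',k+1}$, and $C=0$. $\square$

## 4 Discussion

**The contour of $Q_2^{(a)}$.** Our contour puts $w_2/w_1=x^{-1}$ inside and $w_2/w_1=x$ outside. The unit circles of [1] do the opposite. This has no effect on the theta function identities of Appendix B, but it matters for the operators.

Take $L=3$, so that $p^*=x^{6/5}$. Let $e(w)=\sum e_nw^n$ be the creation part of $x_+(w)$, and write $e(w)e(xw)=\sum\bar e_nw^n$. On $|5,2\rangle$ the two versions of $Q_2$ differ by the residues at $w_2=x^{\pm1}w_1$. By symmetry these contribute equally, giving a nonzero multiple of $\bar e_4|1,2\rangle$. From (A.1),
$$Q_1\bar e_4|1,2\rangle=(b_2\bar e_2+b_3e_1\bar e_1+b_4e_2)|-1,2\rangle,\qquad \sum b_jt^j=(1-xt)\frac{(x^{-2}t,p^*xt;p^*)}{(p^*t,p^*x^3t;p^*)}.$$
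The coefficient of $e_1^2$ is $xb_2+(1+x)b_3\sim-x^{-12/5}$ as $x\to0$. So with unit circles $Q_1Q_2\ne0$ for small $x$.

**Statements not covered.** The type II operators enter neither the half transfer matrices nor the complex, and for them we prove only (3.3). We do not assert their inversion identities, or the scalar exchange relation between $\Phi$ and $\Psi^*$, both stated without proof in [1]. The latter appears to need correction for $\Phi_0$ and $\Psi_0^*$. The kernel of $\Psi_0^*$ is antiperiodic under $v\to v+r^*$, so the residues $R^\pm$ above add instead of cancelling.

The vanishing of the cohomology outside degree zero is an assumption in [1]. We do not address it, nor the applications to height probabilities and to $E_8$.

## Appendix A. Operator product expansions

With $t=z_2/z_1$, the oscillator relations give the following factors in $A(z_1)B(z_2)=(\text{factor})\,:\!A(z_1)B(z_2)\!:$.
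$$\begin{array}{ll}
x_-x_-:\ z_1^\beta(1-t)\dfrac{(x^2t,pt/x;p)}{(xt,pt/x^2;p)}, & \Phi_-x_-,\ x_-\Phi_-:\ z_1^{-\beta}\dfrac{(pt/x;p)}{(xt;p)},\\[3mm]
x_\pm x_\mp:\ \dfrac{z_1+z_2}{(z_1+xz_2)(z_1+z_2/x)}, & \Phi_-x_+,\ x_+\Phi_-:\ z_1+z_2,\\[3mm]
\Phi_-\Phi_-:\ z_1^\beta\rho_+(t), & \Psi_-^*\Psi_-^*:\ z_1^{1/\beta}/\rho_+^*(t).
\end{array} \tag{A.1}$$
The first line also holds for $x_+,\Psi^*_-$ after $(x,p,\beta)\to(1/x,p^*,1/\beta)$.

Put $\omega(v)=[v-1][v+\frac12]/[v]$. It follows that
$$Y_-=\frac{x_-(w_1)\cdots x_-(w_n)}{\prod_{i<j}\omega(v_{ij})},\qquad Y_+=\frac{x_+(w_1)\cdots x_+(w_n)}{\prod_{i<j}\omega^*(v_{ij})}$$
are symmetric, and that
$$x_-(w)\Phi_-(z)=\frac{[v-u+\frac12]}{[u-v+\frac12]}\Phi_-(z)x_-(w).$$
Up to powers of the variables, the scalar part of $Y_-$ is the product of $(t;p)/(xt,pt/x^2;p)$ over all $t=w_j/w_i$ with $i\ne j$. Likewise for $Y_+$. This accounts for the table in Section 3.2.

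The following fact is standard; we include a proof. The weight of a simple oriented cycle is the product of the weights of its arrows.

**Lemma A.1.** *The torus integral continues meromorphically in the weights. It is holomorphic wherever no cycle has weight $1$.*

*Proof.* Suppose first that every cycle has weight of modulus less than $1$. Enlarge all $|c|$ slightly, and let $R_i$ be the largest weight of a path starting at $i$, the empty path included. Then $|c|R_j<R_i$ for every arrow, and the torus $|w_i|=R_i/R_0$ gives the continuation.

In general, let $1-t_1,\dots,1-t_m$ be the factors along a cycle. Use
$$1-t_1\cdots t_m=\sum_a t_1\cdots t_{a-1}(1-t_a).$$
The left side is the constant $1-\text{weight}$. Dividing by it splits the integrand into terms which each lack an arrow of the cycle. Only finitely many cycles have weight of modulus at least $1$, and we remove them in turn. $\square$

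By continuation, the integral is linear and is unchanged by permuting or rescaling the variables.

We may therefore symmetrize integrands, provided no cycle formed from the table has weight $1$. For $x_-$ with spectral parameters on the unit circle this is clear. For $x_+$, take the ratio of spectral parameters generic. Every weight is then of the form $x^ap^{*N}$ with $a\ge-1$, and the cycles we need have length at most $\max(5,L+1)<2L$. By (2.1), weight $1$ would force every $N$ in the cycle to be $0$. Such a cycle has only arrows of weight $x^{-1}$, so its weight is not $1$.

## Appendix B. BRST charges

### B.1 A vanishing lemma

Here $r>0$ is arbitrary. We say that a symmetric entire function $F(v_1,\dots,v_s)$ has *type* $(N,\mu)$ if the shifts of $v_1$ by $r$ and $\tau$ multiply it by
$$\pm1\quad\text{and}\quad\pm\exp\frac{2\pi i}{r}\Big(N\big(v_1+\tfrac\tau2\big)-v_2-\dots-v_s-\mu\Big),$$
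with constant signs. Thus $[v-c]$ and $\{v-c\}$ have type $(1,c)$. Fixing one variable at $c$ changes $\mu$ to $\mu+c$.

**Lemma B.1.** *Let $F$ have type $(s-1+m,\mu)$ with $\mu$ real. Suppose that it vanishes for $v_1=c_1,\dots,c_m$, where the $c_j$ are real and distinct modulo $r$. If $2s(\mu-\sum c_j)\notin r\mathbb Z$, then $F=0$.*

*Proof.* The quotient $G=F/\prod_{i,j}[v_i-c_j]$ is entire, of type $(s-1,\mu-\sum c_j)$. So $t\mapsto G(v_1+t,\dots,v_s+t)$ has the constant multipliers $\pm1$ and $\pm e^{-2\pi is(\mu-\sum c_j)/r}$. It is bounded, hence constant. The second multiplier is not $1$, so the constant is $0$. $\square$

### B.2 Feigin–Odesskii algebra

In the rest of this appendix the period is $r^*$, and we omit the star on brackets. We also allow $r^*$ to be irrational.

Let $A_n$ consist of the functions of $n$ variables of type $(n,\frac{n-1}2)$, with both signs equal to $(-1)^n$, which satisfy the *wheel condition*: they vanish whenever three variables equal $v,v+\frac12,v+1$. For $F\in A_m$ and $G\in A_n$ put
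$$F*G=\binom{m+n}{m}^{-1}\sum_{I\sqcup J}F(v_I-n)\,G(v_J)\prod_{i\in I,\,j\in J}\omega^*(v_{ij}),\qquad |I|=m,\ |J|=n.$$

This product is associative, and $F*G\in A_{m+n}$. Indeed, each term has the right multipliers, and the diagonal poles cancel by symmetry. If a wheel is split between $I$ and $J$, some step of $v\to v+1\to v+\frac12\to v$ leads from $I$ to $J$, and the corresponding $\omega^*$ vanishes. Symmetrizing against $Y_+$ gives
$$Q(F)Q(G)=Q(F*G). \tag{B.1}$$

Clearly $f_1\in A_1$, and $f_2^{(a)}$ has the multipliers of $A_2$. Its antisymmetric part is therefore a constant times $[v_{12}][v_1-\frac12][v_2-\frac12]$. The constant is $0$ because $f_2^{(a)}(a,-a)=f_2^{(a)}(-a,a)$, first for generic $a$ and then by continuity. So $f_2^{(a)}\in A_2$.

For $F\in A_n$ write $\widehat F(v)=F(v,v+1,\dots,v+n-1)$.

**Lemma B.2.** *Suppose that $r^*$ is irrational, or that $r^*=L/(L+2)$ and $n<L$. Then $F\mapsto\widehat F$ is injective on $A_n$.*

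*Proof.* Let $\widehat F=0$. We show by descending induction on $j$ that $F$ vanishes when $j$ of its variables equal $v,\dots,v+j-1$. Take $v$ real and generic. In each of the other $s=n-j$ variables there are $j+1$ zeros:
$$v-1,\ v+j\quad\text{(induction)},\qquad v+\tfrac12,\dots,v+j-\tfrac32\quad\text{(wheel condition)}.$$
They are distinct modulo $r^*$, by irrationality or by (2.1). Their sum is $(j+1)v+\text{const}$, whereas $\mu=jv+\text{const}$. Since $n=s-1+(j+1)$, Lemma B.1 applies. The case $j=1$ gives $F=0$. $\square$

On a progression only one term of $F*G$ survives, since $\omega^*(-1)=0$ forces $I$ to hold the $m$ largest entries. Hence
$$\widehat{F*G}=\widehat F\,\widehat G\prod_{i=1}^m\prod_{j=1}^n\omega^*(i+j-1). \tag{B.2}$$
The right side is symmetric in $F$ and $G$. So $f_1$ and the $f_2^{(a)}$ commute for irrational $r^*$, and by continuity for all $r^*$. Their images are
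$$\widehat f_1=[v],\qquad \widehat f_2^{(a)}=\gamma_a[v-a][v+a], \tag{B.3}$$
where $\gamma_a=[2a+1][a-\frac12][a-\frac32]+[2a-1][a+\frac12][a+\frac32]$.

### B.3 Proof of Propositions 3.3 and 3.4

Let $h_n$ be the $*$-product of $f$'s corresponding to (3.4), so that $Q_n=Q(h_n)$. Put $m_n=\frac{n-1}2$ for odd $n$ and $m_n=\frac{n-1-L}2$ for even $n$. For even $n$ we always take $r^*=L/(L+2)$, so that $[v+L]=-[v]$. By (B.2) and (B.3),
$$\widehat h_n=\text{const}\cdot\prod_{j=0}^{n-1}[v+j-m_n]. \tag{B.4}$$

We now exhibit a second element of $A_n$ with an image of this form. Set
$$P_n=\mathrm{Pf}_n\prod_{i<j}\frac{[v_{ij}+\frac12][v_{ij}-\frac12]}{[v_{ij}]}.$$

- For even $n$, the function $\phi_n$ has multipliers $1,-1$ under $r^*,\tau$, and so does $\mathrm{Pf}_n$.
- For odd $n$, it is $\tau$-periodic and changes by a constant under $r^*$. In $\mathrm{Pf}_n$ that constant cancels on exchanging the partner of the shifted variable with the unpaired one. So $\mathrm{Pf}_n$ is doubly periodic.
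- Since $\mathrm{Pf}_n$ is antisymmetric, $P_n$ is symmetric and entire. It is visibly translation invariant.
- On a wheel, two factors of the product vanish. They share a variable, so a term of $\mathrm{Pf}_n$ cancels at most one of them. Thus $P_n$ satisfies the wheel condition.
- $P_n\ne0$, because $\mathrm{Pf}_n$ has a nonzero iterated residue at $v_{12}=v_{34}=\dots=\frac12$.

Consequently $P_n\prod_i[v_i-m_n]$ is a nonzero element of $A_n$. By translation invariance its image has the form (B.4). Lemma B.2 shows that this image is nonzero, and then that
$$h_n=c_nP_n\prod_{i=1}^n[v_i-m_n] \tag{B.5}$$
for $n<L$. For the odd value $n=L$, the same argument works at irrational $r^*$, and (B.5) follows by continuity.

On $\mathcal F_{l',k}$ we have $l'/2-m_l\in\frac12+L\mathbb Z$. So the product in (B.5) cancels $\prod[v_i+\frac12]$ in $Q(h_l)$ up to sign. This gives the formula and the properties in Proposition 3.3.

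To see that $c_l\ne0$, note that $\gamma_a/([2a][a+\frac12][a-\frac12])$ is an even elliptic function of $a$. Its poles are at most simple and lie at half periods, so it is constant. The value at $a=\frac32$ is $[2]/[1]$. By (2.1), the constants in (B.2) and (B.3) that enter $h_l$ are therefore nonzero for $l<L$.

Finally, commutativity gives $h_{L-l}*h_l=h_L=h_{L-1}*f_1$. As $m_{L-1}=-1$, every term of the last product vanishes at $v_1=0$. Since $[m_L]\ne0$, (B.5) yields $c_LP_L(0,v_2,\dots,v_L)=0$. By translation invariance $c_L=0$. Hence $h_L=0$, and (B.1) proves Proposition 3.4. $\square$

## Appendix C. Commutation relations

### C.1 Reduction to special points

Use the variables $y_i=v_i-\frac12$. The symmetrized numerators of the kernels of $\Phi_-,\Phi_0,\Phi_+$ are $\kappa_0=1$,
$$\kappa_1(y|u,k)=\frac{\{u-y+k-\frac12\}}{(\{k+\frac12\}\{k-\frac12\})^{1/2}},$$
$$\kappa_2(y_1,y_2|u,k)=\frac{(G_k^-)^{1/2}}{\{k-\frac12\}[2k-2]}\left(\frac{[y_{12}-1]\{y_{12}+k\}}{[y_{12}]}[u-y_1+2k-2][u-y_2]+(y_1\leftrightarrow y_2)\right).$$
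In particular,
$$\kappa_2(u,u+y|u,k)=-(G_k^-)^{1/2}[y+1]\{k-y\}/\{k-\tfrac12\}. \tag{C.1}$$

Move both factors $\Phi_-$ to the left and symmetrize. On $\mathcal F_{l,k}$ this gives
$$\Phi_{a-1}(z_2)\Phi_{n-a-1}(z_1)=\frac{\nu^n}{n!}\int\Phi_-(z_2)\Phi_-(z_1)\,Y_-\,\frac{F_a(y)}{\prod_i[u_1-y_i][u_2-y_i]},$$
where, with $|I|=a$ and $|J|=n-a$,
$$F_a=\sum_{I\sqcup J}\kappa_a(y_I|u_2,k+1-n+a)\,\kappa_{n-a}(y_J|u_1,k)\prod_{i\in I}[y_i-u_1+1]\prod_{j\in J}[u_2-y_j]\prod_{i\in I,\,j\in J}\omega(y_{ij}).$$
Exchanging the two $\Phi_-$ produces $\rho(u_{12})$. Let $F'_a$ be $F_a$ with $u_1\leftrightarrow u_2$. Then (3.2) follows from the vanishing of
$$\delta_a=F_a-\sum_bW_{ab}(u_{12})F_b',\qquad W_{ab}=\overline W(k+2-n,\,k+1-n+b;\,k+1-n+a,\,k).$$
By (3.1) and the symmetry of the weights, the same identity gives (3.3). It suffices to prove it for generic real $r,k,u_1,u_2$.

The function $\delta_a$ has type $(n+1,\,u_1+u_2+k-n/2)$. As in B.2, it is entire and satisfies the wheel condition. It also vanishes when two variables equal $u_1,u_1-1$. Indeed, a term of $F_a$ with $u_1-1$ in $I$ is killed by $[y_i-u_1+1]$, and the other terms are killed by $\omega(1)=0$ or by (C.1). For $u_2,u_2-1$ the same argument applies with the factor $[u_2-y_j]$, and $F'_b$ is covered by symmetry.

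Call a *specialization* $(i,j)$, with $0\le i,j\le2$, the operation of setting $i+j$ variables equal to the first $i$ of $u_1,u_1+\frac12$ and the first $j$ of $u_2,u_2+\frac12$.

**Lemma C.1.** *If $\delta_a$ vanishes under all specializations with $i+j=n$, then $\delta_a=0$.*

*Proof.* Use descending induction on $i+j$. After the specialization $(i,j)$, each of the $s=n-i-j$ remaining variables has the zeros
$$u_1\ \ (i=0),\qquad u_1-1,\ u_1+\tfrac12\ \ (i=1),\qquad u_1-1,\ u_1-\tfrac12,\ u_1+1\ \ (i=2).$$
Likewise it has $j+1$ zeros attached to $u_2$. Since $n+1=s-1+(i+j+2)$ and $k$ is generic, Lemma B.1 applies. $\square$

By (2.2), exchanging $u_1$ and $u_2$ turns the vector $\delta$ into $-W(u_{21})\delta$. So we need only treat $i\ge j$. Apart from the trivial case $n=0$, five points remain.

### C.2 The five evaluations

Put $u_1=u$ and $u_2=0$. We need two identities in one variable:
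$$E_k(u)=\frac{[\frac32][2k-u][u+\frac12]}{[\frac12][2k]}-\frac{\{k+\frac32\}[2k-\frac12-u][u]}{\{k+\frac12\}[2k]}, \tag{C.2}$$
$$[1]\{k+1+u\}E_k(u)=D(u)\{k+1-u\}+G_k^+\frac{\{k-\frac12\}}{\{k+\frac12\}}[u][u+\tfrac12]\{k-1-u\}. \tag{C.3}$$
Their types in $u$ are $(2,2k-\frac12)$ and $(3,k-\frac32)$. By Lemma B.1 it is enough to check (C.2) at $u=0,-\frac12$ and (C.3) at $u=0,-\frac12,-\frac32$.

For (C.2), the point $0$ is immediate. The point $-\frac12$ is Weierstrass's addition formula
$$[a+b][a-b]\{c+d\}\{c-d\}+(\text{cyclic permutations of }a,b,c)=0$$
at $(a,b,c,d)=(k+\frac34,k+\frac14,k+\frac54,\frac14)$. For (C.3), insert
$$E_k(0)=[\tfrac32],\qquad E_k(-\tfrac12)=[\tfrac12]\{k+\tfrac32\}/\{k+\tfrac12\},\qquad E_k(-\tfrac32)=G_k^+[\tfrac32].$$

At each of the five points, every sum over $I\sqcup J$ has at most one nonzero term. At the first three, only the $F_b'$ with the largest $b$ is nonzero, and we must check that $F_a/F'_b=W_{ab}$.

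**The point $(1,0)$.** Here
$$F_1'=\frac{\{k+\frac12\}^{1/2}}{\{k+\frac32\}^{1/2}}[1+u],\qquad F_0=-\frac{\{k-\frac12\}^{1/2}}{\{k+\frac12\}^{1/2}}[u],\qquad F_1=\frac{[1]\{k+\frac12-u\}}{(\{k+\frac12\}\{k+\frac32\})^{1/2}}.$$
The ratios are $W_{01}$ and $W_{11}$.

**The point $(2,1)$.** The values $F_2',F_1,F_2$ are the preceding three with $k\to k-1$, each multiplied by $-(G_k^-)^{1/2}[\frac32]D(u)[u-1][u-\frac12]$. The ratios are $W_{12}$ and $W_{22}$.

**The point $(2,0)$.** Omitting the common factor $-[\frac32](G_k^+)^{-1/2}$, we have $F_2'=D(u)$ and
$$F_0=(G_k^+G_k^-)^{1/2}[u][u+\tfrac12],\qquad F_1=-(G_k^+)^{1/2}\frac{\{k-1-u\}}{\{k+\frac12\}}[1][u],\qquad F_2=[1]E_k(u).$$
The last value uses (C.2). The ratios are $W_{02},W_{12},W_{22}$.

**The point $(2,2)$.** The value $F_2$ is a constant times $\prod_\pm[u\pm\frac12][u\pm1]^2[u\pm\frac32]$. This is even in $u$, so $F_2=F_2'$.

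**The point $(1,1)$.** Omitting the even factor $-[1-u][1+u]/\{k+\frac12\}$,
$$(F_0,F_1,F_2)=\big(0,\ \{k-\tfrac12\}[\tfrac12-u],\ (G_k^+)^{-1/2}[1]\{k+1-u\}\big),$$
and $F'$ is obtained by $u\to-u$. The two terms of $\delta_0$ cancel, and $\delta_2=0$ is (C.3). This point is fixed by $u_1\leftrightarrow u_2$, so the $0$-th component of $W(-u)\delta$ also vanishes. That component is $W_{01}(-u)\delta_1$, and hence $\delta_1=0$.

This proves Proposition 3.1. $\square$
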